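\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\cx}{\mathcal X}
\newcommand{\ck}{\mathcal K}
\newcommand{\E}{\mathcal E^{\alpha,\,p}_\rho(\cx)}
\newcommand{\tE}{\widetilde{\mathcal E}^{\alpha,\,p}_\rho(\cx)}
\newcommand{\tEE}{\widetilde{\mathcal E}^{2\alpha,\,p/2}_\rho(\cx)}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator*{\einf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Boundedness of Maximal and Square
Functions on Localized Morrey-Campanato Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B25;
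Secondary 42B35.
\endgraf{\it Key words and phrases.} Doubling measure, admissible function,
Morrey-Campanato space, lower oscillation, maximal function, $g$-function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.} Let $\rho$ be an admissible function on a space of
homogeneous type $\cx$. Yang, Yang and Zhou proved that radial maximal
functions, Poisson maximal functions and Littlewood-Paley $g$-functions of
Schr\"odinger type map the localized Morrey-Campanato space $\E$ into its BLO
counterpart $\tE$, and that the square of the $g$-function maps $\E$ into $\tEE$.
We deduce all these statements from one elementary proposition about a single
kernel. The only outside result used is the Hardy-Littlewood maximal theorem.
The proof gives a range of $\alpha$ which contains the original one and is in
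general larger.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Morrey-Campanato spaces describe a function through its mean oscillation on
balls, and they include BMO and the H\"older spaces; see \cite{c63}. The versions
adapted to a Schr\"odinger operator depend on the critical radius $\rho$ of Shen
\cite{s95}. One controls the oscillation of the function on balls of radius less
than $\rho$, and its size on the remaining balls. Dziuba\'nski et al.\
\cite{dgmtz} proved that the semigroup maximal functions and the $g$-function
are bounded on the BMO space of this kind. In \cite{yyz1}, Yang, Yang and Zhou
worked on doubling spaces with reverse doubling, and replaced the target by a
localized form of the space BLO of Coifman and Rochberg \cite{cr80}. In
\cite{yyz} they removed reverse doubling and treated the spaces $\E$ for
$\alpha$ of either sign. This boundedness result, the main result of \cite{yyz},
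consists of Theorems 3.1, 3.2 and 4.1 and Corollary 4.1 there.

Several related arguments have appeared since. Ma, Stinga, Torrea and Zhang
\cite{mstz} gave a unified treatment of Schr\"odinger operators on $\rr^n$ for
$\alpha\ge0$ by a $T1$ criterion, which Bui, Li and Ly \cite{bll} extended.
The method of \cite{mstz} uses a covering by critical balls, vector-valued
singular integral estimates and finer bounds for the heat kernel. It reaches
larger values of $\alpha$ for these particular operators, but the criterion
concerns mean oscillation rather than lower oscillation. Weighted estimates of BLO
type on $\rr^n$ are proved in \cite{abfr}. For $\alpha=0$ without localization,
see \cite{k25} for maximal operators and \cite{my08,lyz} for the Euclidean
$g$-function.

The purpose of this paper is to prove the boundedness result of \cite{yyz} in its
full generality by one short argument. (The duality theorem in Section 2 of
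\cite{yyz} is a separate result, which we neither use nor reprove.) In
Section \ref{s2} we show that a function $k$ with the size of a kernel at scale
$t$ pairs well with $f\in\E$ as soon as $|\int k\,d\mu|\ls(t/\rho)^a$, where
$a$ is a positive number with $a\ge\alpha n$ and $n$ is the doubling exponent.
We apply this to a kernel and to the difference of two of its sections, and
obtain Proposition \ref{p2.1}. The theorems on maximal functions
(Section \ref{s3}) and on the $g$-function (Section \ref{s4}) then follow by
taking a supremum or an integral in $t$. Section \ref{s5} contains an
application and an example, which the proofs do not need.

Three things make this shorter than \cite{yyz}. First, the maximal functions
and the $g$-function share all their kernel estimates, and only one sum over
annuli is ever estimated. Second, the exponent $a$ covers both signs of $\alpha$
at once, so there are no logarithmic cases. Third, the difference estimate in
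Proposition \ref{p2.1} is a single power of $t$, valid for all $t$ beyond the
radius of the ball. The separate treatment of the scales below and above $\rho$,
and the further decomposition needed in between, therefore disappear.

The ingredients have earlier sources. Telescoping of means is classical.
The splitting of $f$ into a local part, a far part and a constant, and the
splitting of $t$ at the radius of the ball, are standard and occur in
\cite{yyz,lyz}. A geometric mean of the two available bounds for the
oscillation of $K_t1$ is also taken in \cite{yyz}, with fixed weights; we let
the weights depend on $a$. The condition on $\int k\,d\mu$ is a weak cancellation
condition like those imposed on molecules in \cite{bll,cpv}. Replacing the mean
by zero on large balls is customary for local spaces; see, for example,
\cite{cpv}.

We finish with some notation. The letter $C$ stands for positive constants which
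may depend on the structural constants and exponents, but not on functions, balls,
points or scales. We write $A\ls A'$ for $A\le CA'$, and $A\sim A'$ if also
$A'\ls A$. For a ball $B$, the concentric ball of twice the radius is $2B$, and
$$f_B\equiv\frac1{\mu(B)}\int_Bf\,d\mu,\qquad
\|f\|_{p,B}\equiv\left(\frac1{\mu(B)}\int_B|f|^p\,d\mu\right)^{1/p}.$$

\section{Localized Morrey-Campanato spaces and kernels}\label{s2}

Subsection \ref{s2.1} fixes the spaces and the kernels. Subsection \ref{s2.2}
contains the estimates on which all the theorems rest.

\subsection{Definitions}\label{s2.1}

Let $(\cx,d)$ be a metric space with a regular Borel measure $\mu$. Put
$V_r(x)\equiv\mu(B(x,r))$ and $V(x,z)\equiv\mu(B(x,d(x,z)))$, where balls are
open. We assume that $\cx$ is of homogeneous type: for some $n>0$,
\begin{equation}\label{doub}
0<V_{\lambda r}(x)\le C\lambda^nV_r(x)<\infty
\qquad(x\in\cx,\ r>0,\ \lambda\ge1).
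\end{equation}
Then the maximal operator $Mh(x)\equiv\sup_{r>0}\|h\|_{1,B(x,r)}$ is bounded on
$L^p(\cx)$ for $p\in(1,\infty)$; see \cite{cw71}.

We fix an \emph{admissible} function $\rho:\cx\to(0,\infty)$. This means that,
for some $C_0,k_0>0$,
$$\frac{\rho(y)}{\rho(x)}\le C_0\left(1+\frac{d(x,y)}{\rho(y)}\right)^{k_0}
\qquad(x,y\in\cx).$$
Call $B=B(x_0,r)$ \emph{small} if $r<\rho(x_0)$, and \emph{large} otherwise.
For all $x\in B$,
\begin{equation}\label{rho}
\rho(x_0)\ls\rho(x)\ \text{ if $B$ is small},\qquad
\rho(x)\ls r\ \text{ if $B$ is large}.
\end{equation}
The first bound is immediate. For the second, if $\rho(x)>r$, then
$d(x_0,x)<\rho(x)$, and so $\rho(x)\ls\rho(x_0)\le r$.

\begin{defn}[\cite{yyz}]\label{d2.1}
Let $\alpha\in\rr$. The spaces $\E$, $p\ge1$, and $\tE$, $p>0$, consist of the
functions in $L^p_{\rm loc}(\cx)$ (real-valued in the second case) for which,
respectively,
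\begin{align*}
\|f\|_{\E}&\equiv\sup_{B\text{ small}}\frac{\|f-f_B\|_{p,B}}{\mu(B)^\alpha}
+\sup_{B\text{ large}}\frac{\|f\|_{p,B}}{\mu(B)^\alpha}<\infty,\\
\|f\|_{\tE}&\equiv\sup_{B\text{ small}}\frac{\|f-\einf_Bf\|_{p,B}}{\mu(B)^\alpha}
+\sup_{B\text{ large}}\frac{\|f\|_{p,B}}{\mu(B)^\alpha}<\infty.
\end{align*}
\end{defn}

Fix positive exponents $\beta,\gamma,\delta_1,\delta_2$, and set
$$\Phi_t(x,z)\equiv\frac1{V_t(x)+V(x,z)}\left(\frac t{t+d(x,z)}\right)^\gamma.$$
By \eqref{doub}, with $R\equiv t+d(x,z)$, we have
$\Phi_t(x,z)\sim(t/R)^\gamma/V_R(x)\sim(t/R)^\gamma/V_R(z)$.
If $j\ge0$ is the least integer with $d(x,z)<2^jt$, then $R\sim2^jt$. Hence the
first equivalence gives
\begin{equation}\label{ann}
\int_\cx\Phi_t(x,z)|h(z)|\,d\mu(z)\ls\sum_{j=0}^\infty2^{-j\gamma}\|h\|_{1,B(x,2^jt)}.
\end{equation}
In particular, $\int_\cx\Phi_t(x,z)\,d\mu(z)\ls1$. The second equivalence gives
\begin{equation}\label{comp}
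\Phi_t(x,z)\ls(t/s)^\gamma\,\Phi_s(y,z)\quad\text{whenever}\quad
s+d(y,z)\le3[t+d(x,z)].
\end{equation}

\begin{defn}\label{d2.2}
Let $\kappa\in\{0,1\}$. A family of operators
$K_tf(x)\equiv\int_\cx K_t(x,z)f(z)\,d\mu(z)$, $t>0$, is of \emph{class
$\ck_\kappa$} if, for all $t>0$ and $x,y,z\in\cx$,
\begin{align}
|K_t(x,z)|&\ls\Phi_t(x,z)\left(\frac{\rho(x)}{t+\rho(x)}\right)^{\delta_1},\tag{K1}\\
|K_t(x,z)-K_t(y,z)|&\ls\left(\frac{d(x,y)}t\right)^\beta[\Phi_t(x,z)+\Phi_t(y,z)],\tag{K2}\\
|K_t1(x)-\kappa|&\ls\left(\frac t{t+\rho(x)}\right)^{\delta_2}.\tag{K3}
\end{align}
Whenever we integrate in $t$, the kernels are understood to be jointly measurable.
\end{defn}

\begin{rem}\label{r2.1}
For $d(x,y)>t/2$, (K2) follows from (K1). The hypotheses (3.1)--(3.3) of
\cite{yyz} on $\{T_t\}$ are (K1), (K3) with $\kappa=1$, and (K2) for
$d(x,y)\le t/2$ without the term $\Phi_t(y,z)$. The hypotheses
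$(Q)_{\rm i}$--$(Q)_{\rm iii}$ of \cite{yyz} on $\{Q_t\}$ are the same with
$\kappa=0$ and a stronger form of (K2). So these families are of class $\ck_1$
and $\ck_0$, respectively, with the same exponents.
\end{rem}

\subsection{Pointwise estimates}\label{s2.2}

In this subsection $p\in[1,\infty)$, $\|f\|_{\E}\le1$, and $a$ is a number with
\begin{equation}\label{a}
0<a<\min\{\gamma,\delta_2\},\qquad a\ge\alpha n.
\end{equation}
Fix $x_0\in\cx$ and write $\rho_0\equiv\rho(x_0)$, $B_t\equiv B(x_0,t)$ and
$m_t\equiv\mu(B_t)^\alpha$. Whatever the sign of $\alpha$, \eqref{doub} gives
\begin{equation}\label{grow}
m_{\lambda t}\ls\lambda^am_t\qquad(\lambda\ge1).
\end{equation}
Let $c_t\equiv f_{B_t}$ if $t<\rho_0$, and $c_t\equiv0$ if $t\ge\rho_0$.
Then $\|f-c_t\|_{p,B_t}\ls m_t$ for \emph{every} $t>0$.

\begin{lem}\label{l2.1}
For all $t>0$,
$$\|f-c_t\|_{p,B_{2t}}\ls m_t,\qquad
\int_\cx\Phi_t(x_0,z)|f(z)-c_t|\,d\mu(z)\ls m_t,\qquad
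|c_t|\ls(\rho_0/t)^am_t.$$
\end{lem}

\begin{proof}
By \eqref{doub} and \eqref{grow},
$|c_t-c_{2t}|\le\|f-c_t\|_{p,B_t}+\|f-c_{2t}\|_{p,B_t}\ls m_t$.
Summing over the scales $t,2t,\dots,2^{j-1}t$ and using \eqref{grow} and $a>0$,
we get
$$|c_t-c_{2^jt}|\ls2^{ja}m_t,\qquad\text{and hence}\qquad
\|f-c_t\|_{p,B_{2^jt}}\ls2^{ja}m_t\qquad(j\ge0).$$
The first claim is the case $j=1$. The second follows from \eqref{ann},
H\"older's inequality and $a<\gamma$. The third is trivial if $t\ge\rho_0$;
otherwise take the least $j$ with $2^jt\ge\rho_0$, for which $c_{2^jt}=0$.
\end{proof}

Since $x_0$ is arbitrary, the lemma shows that the integral defining $K_tf(x)$
converges absolutely for every $x$. By (K2) and \eqref{comp}, $K_tf$ is
continuous, so $\sup_t|K_tf|$ is measurable.

Now fix $B\equiv B(x_0,r)$, and put
\begin{equation}\label{not}
m\equiv\mu(B)^\alpha,\qquad c\equiv c_r,\qquad b\equiv(f-c)\chi_{2B},\qquad
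\eta\equiv\beta\left(1-\frac a{\delta_2}\right).
\end{equation}
From Lemma \ref{l2.1} and \eqref{comp}, respectively,
\begin{equation}\label{b}
\|b\|_{L^p(\cx)}\ls m\,\mu(B)^{1/p},\qquad
\Phi_t(x,\cdot)\ls\Phi_t(x_0,\cdot)\quad(x\in B,\ t\ge r).
\end{equation}

\begin{prop}\label{p2.1}
Let $\{K_t\}_{t>0}$ be of class $\ck_\kappa$, and let $x,y\in B$.
\begin{enumerate}
\item[\rm(i)] If $t\le r$, then $|K_tf(x)-K_tb(x)-\kappa c|\ls m\,(t/r)^a$.
\item[\rm(ii)] If $t\ge r$ and $B$ is large, then $|K_tf(x)|\ls m\,(r/t)^{\delta_1-a}$.
\item[\rm(iii)] If $t\ge r$ and $B$ is small, then
$|K_tf(x)-K_tf(y)|\ls m\,(r/t)^{\eta-a}$. If in addition $\kappa=0$, then
$|K_tf(x)|\ls m\,(t/r)^a$.
\end{enumerate}
\end{prop}

\begin{proof}
If $B$ is small, then (K3), \eqref{rho} and $a<\delta_2$ give, for all $t>0$
and $x\in B$,
\begin{equation}\label{one}
|K_t1(x)-\kappa|\ls\min\{1,t/\rho_0\}^{\delta_2}\le(t/\rho_0)^a.
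\end{equation}

The expression in (i) is the absolute value of
$$\int_{\cx\setminus2B}K_t(x,z)[f(z)-c]\,d\mu(z)+c\,[K_t1(x)-\kappa].$$
For $z\notin2B$ we have $r+d(x_0,z)\le3d(x,z)$, so that
$|K_t(x,z)|\ls(t/r)^\gamma\Phi_r(x_0,z)$ by (K1) and \eqref{comp}. By Lemma
\ref{l2.1}, the integral is at most $Cm(t/r)^\gamma\le Cm(t/r)^a$ in absolute
value. The second term vanishes if $B$ is large. If $B$ is small, Lemma
\ref{l2.1} and \eqref{one} bound it by $Cm(\rho_0/r)^a(t/\rho_0)^a=Cm(t/r)^a$.
This proves (i).

Let $t\ge r$, and suppose that $|k|\ls A\,\Phi_t(x_0,\cdot)$ for a number $A$.
Then $|\int_\cx k\,d\mu|\ls A$. Writing $f=(f-c_t)+c_t$ and applying Lemma
\ref{l2.1} and \eqref{grow}, we obtain
\begin{equation}\label{test}
\left|\int_\cx kf\,d\mu\right|\ls m\left(\frac tr\right)^a
\left[A+\left(\frac{\rho_0}t\right)^a\left|\int_\cx k\,d\mu\right|\right].
\end{equation}
The remaining estimates are instances of \eqref{test}; in each, the size of $k$
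is checked with the help of \eqref{b}.

For (ii), take $k=K_t(x,\cdot)$. By (K1) and \eqref{rho} we may take
$A=(r/t)^{\delta_1}$. Since $\rho_0\le t$, the bracket is at most $CA$.

For (iii), take $k=K_t(x,\cdot)-K_t(y,\cdot)$. By (K2) we may take
$A=(r/t)^\beta\le(r/t)^\eta$. Using also \eqref{one} at $x$ and at $y$, we have
$$\left|\int_\cx k\,d\mu\right|\ls
\min\left\{\left(\frac rt\right)^\beta,\left(\frac t{\rho_0}\right)^{\delta_2}\right\}
\le\left(\frac rt\right)^\eta\left(\frac t{\rho_0}\right)^a,$$
where the right side is the geometric mean with weights $1-a/\delta_2$ and
$a/\delta_2$. So the bracket is at most $C(r/t)^\eta$. Finally, if $\kappa=0$,
take $k=K_t(x,\cdot)$ and $A=1$; the bracket is then bounded by \eqref{one}.
\end{proof}

\section{Boundedness of the maximal functions}\label{s3}

For a family $\{T_t\}_{t>0}$, the radial maximal function is
$T^+f\equiv\sup_{t>0}|T_tf|$.

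\begin{thm}\label{t3.1}
Let $\{T_t\}_{t>0}$ be of class $\ck_1$, let $p\in(1,\infty)$, and let
$\alpha\in\rr$ satisfy
\begin{equation}\label{range}
\alpha n<\gamma,\qquad\alpha n\le\delta_1,\qquad
\alpha n\left(\frac1\beta+\frac1{\delta_2}\right)\le1.
\end{equation}
Then $\|T^+f\|_{\tE}\le C\|f\|_{\E}$ for all $f\in\E$.
\end{thm}

\begin{proof}
Take $a=\alpha n$ if $\alpha>0$, and a sufficiently small $a>0$ otherwise, so
that \eqref{range} holds with $a$ in place of $\alpha n$. Then \eqref{a} holds,
$\delta_1\ge a$ and $\eta\ge a$. Normalize $\|f\|_{\E}\le1$, fix a ball $B$, and
use the notation \eqref{not}. By (K1) and \eqref{ann}, $T^+b\ls Mb$, and by
\eqref{b} and the maximal theorem, $\|Mb\|_{p,B}\ls m$.

If $B$ is large, then $c=0$, and Proposition \ref{p2.1}(i) and (ii) give
$T^+f\ls Mb+m$ on $B$. Thus $\|T^+f\|_{p,B}\ls m$. Every ball lies in a large
one, so $T^+f\in L^p_{\rm loc}(\cx)$.

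Let $B$ be small and $x,y\in B$. By (K1), \eqref{b} and Lemma \ref{l2.1},
$|T_rb(y)|\ls m$. So Proposition \ref{p2.1}(i), at the point $y$ and with $t=r$,
shows that $|c|\le T^+f(y)+Cm$. Using (i) for $t\le r$ and (iii) for $t\ge r$,
we conclude that
$$T^+f(x)\le T^+f(y)+C\,[Mb(x)+m].$$
Since $y\in B$ is arbitrary, $0\le T^+f-\einf_BT^+f\ls Mb+m$ almost everywhere
on $B$. Taking $\|\cdot\|_{p,B}$ finishes the proof.
\end{proof}

The Poisson maximal function is $P^+f\equiv\sup_{t>0}|P_tf|$, where
$$P_t\equiv\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,T_{t/(2\sqrt u)}\,du
=\int_0^\infty T_{t/s}\,d\nu(s),\qquad
d\nu(s)\equiv\frac{e^{-s^2/4}}{\sqrt\pi}\,ds.$$

\begin{thm}\label{t3.2}
Let $\{T_t\}_{t>0}$ be of class $\ck_1$ and $p\in(1,\infty)$. Let
$\gamma',\delta_2'\in(0,1)$ with $\gamma'\le\gamma$ and $\delta_2'\le\delta_2$,
and suppose that \eqref{range} holds with $\gamma',\delta_2'$ in place of
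$\gamma,\delta_2$. Then $\|P^+f\|_{\tE}\le C\|f\|_{\E}$ for all $f\in\E$.
\end{thm}

\begin{proof}
Conditions (K1)--(K3) persist when $\gamma$ and $\delta_2$ are lowered, so we may
assume that $\gamma=\gamma'$ and $\delta_2=\delta_2'$. For $s>0$, \eqref{doub}
gives $\Phi_{t/s}\ls(s^{-\gamma}+s^n)\Phi_t$, and clearly
$$\frac{\rho}{t/s+\rho}\le(1+s)\frac\rho{t+\rho},\qquad
\frac{t/s}{t/s+\rho}\le(1+s^{-1})\frac t{t+\rho}.$$
Hence $\{T_{t/s}\}_{t>0}$ satisfies (K1)--(K3) with constant
$C(s^{-\gamma}+s^{-\delta_2}+s^{n+\beta+\delta_1})$. This function of $s$ is
integrable with respect to the probability measure $\nu$. Therefore
$\{P_t\}_{t>0}$ is of class $\ck_1$ (Lemma \ref{l2.1} justifies Fubini's
theorem), and Theorem \ref{t3.1} applies to it.
\end{proof}

\begin{rem}\label{r3.1}
Theorem 3.1 of \cite{yyz} assumes $\alpha n<\gamma$ and
$\alpha n\le\min\{\beta/2,\delta_1,\delta_2/2\}$, which implies \eqref{range}.
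Theorem 3.2 of \cite{yyz} assumes the same with $\gamma'$, $\delta_2'$ and some
$\beta'\le\beta$. Both are thus contained in the theorems above, endpoints included.
\end{rem}

\section{Boundedness of the $g$-function}\label{s4}

For a family $\{Q_t\}_{t>0}$, the Littlewood-Paley $g$-function is
$$g(f)(x)\equiv\left(\int_0^\infty|Q_tf(x)|^2\,\frac{dt}t\right)^{1/2}.$$

\begin{thm}\label{t4.1}
Let $\{Q_t\}_{t>0}$ be of class $\ck_0$, let $p\in(1,\infty)$, and suppose that
$g$ is bounded on $L^p(\cx)$. Let $\alpha\in\rr$ with
$\alpha n<\min\{\gamma,\delta_1\}$, and let $f\in\E$.
\begin{enumerate}
\item[\rm(a)] If $\alpha n(2/\beta+1/\delta_2)<1$, then
$\|g(f)^2\|_{\tEE}\le C\|f\|_{\E}^2$.
\item[\rm(b)] If $\alpha n(1/\beta+1/\delta_2)<1$, then
$\|g(f)\|_{\tE}\le C\|f\|_{\E}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $a=\alpha n$ if $\alpha>0$, and a sufficiently small $a>0$ otherwise.
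Then \eqref{a} holds and $\delta_1>a$; moreover, $\eta>2a$ in case (a) and
$\eta>a$ in case (b). Normalize $\|f\|_{\E}\le1$, fix a ball $B$, and use the
notation \eqref{not}. Write $g(f)^2=G_0^2+G_\infty^2$, where $G_0$ and $G_\infty$
are defined like $g(f)$, with $t\in(0,r)$ and $t\in(r,\infty)$, respectively.
Proposition \ref{p2.1}(i) gives $G_0\le g(b)+Cm$ on $B$. So, by \eqref{b} and
the boundedness of $g$ on $L^p(\cx)$,
\begin{equation}\label{G0}
\|G_0\|_{p,B}\ls m.
\end{equation}

If $B$ is large, Proposition \ref{p2.1}(ii) gives $G_\infty\ls m$ on $B$.
Hence $\|g(f)\|_{p,B}\ls m$, or equivalently $\|g(f)^2\|_{p/2,B}\ls m^2$.
This is the required bound in both cases, and it shows that
$g(f)\in L^p_{\rm loc}(\cx)$.

Let $B$ be small and $x,y\in B$. In case (a), multiplying the two estimates of
Proposition \ref{p2.1}(iii) gives
$$\big||Q_tf(x)|^2-|Q_tf(y)|^2\big|\ls m^2(r/t)^{\eta-2a}\qquad(t\ge r).$$
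Integration in $t$ yields $G_\infty(x)^2\le G_\infty(y)^2+Cm^2$, and therefore
$$g(f)(x)^2\le g(f)(y)^2+G_0(x)^2+Cm^2.$$
In case (b), the first estimate of (iii) and Minkowski's inequality yield
$G_\infty(x)\le G_\infty(y)+Cm$, and therefore
$$g(f)(x)\le g(f)(y)+G_0(x)+Cm.$$
Take the essential infimum over $y\in B$, then $\|\cdot\|_{p/2,B}$ or
$\|\cdot\|_{p,B}$ in $x$, and apply \eqref{G0}.
\end{proof}

\begin{rem}\label{r4.1}
Theorem 4.1 and Corollary 4.1 of \cite{yyz} assume the $L^p$ boundedness of $g$,
together with $\alpha n\le\beta/3$ and
$\alpha n<\min\{\gamma,\delta_1,\delta_2/3\}$. Then
$\alpha n(2/\beta+1/\delta_2)<2/3+1/3=1$, so both (a) and (b) apply.
\end{rem}

\section{An application and an example}\label{s5}

\subsection{Schr\"odinger operators}

By Remarks \ref{r2.1}, \ref{r3.1} and \ref{r4.1}, our theorems can replace those
of \cite{yyz} in each application given there. For instance, let
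$\mathcal L=-\Delta+W$ on $\rr^n$, $n\ge3$, where $W\ge0$ is not identically zero
and satisfies a reverse H\"older inequality of order $q\in(n/2,n]$. Let $\rho$
be its critical radius. The known estimates collected in
\cite[Subsection 5.1]{yyz} show that $T_t=e^{-t^2\mathcal L}$ and
$Q_t=-t^2\mathcal Le^{-t^2\mathcal L}$ are of class $\ck_1$ and $\ck_0$, for all
$\gamma,\delta_1>0$ and $0<\beta=\delta_2<2-n/q$, and that $g$ is bounded on
$L^p(\rr^n)$ for $p\in(1,\infty)$. Thus $T^+$, $P^+$ and $g$ map $\E$ into $\tE$
for $\alpha n<(2-n/q)/2$, and $g(\cdot)^2$ maps $\E$ into $\tEE$ for
$\alpha n<(2-n/q)/3$.

\subsection{The range of $\alpha$}

The last condition in \eqref{range} cannot be relaxed under (K1)--(K3) alone.
Let $\cx=\rr$ with Lebesgue measure, $n=1$, $\rho\equiv1$, $\beta\in(0,1]$ and
$\theta\equiv(1/\beta+1/\delta_2)^{-1}$. Put $T_t\equiv0$ for $t>1$, and for
$t\le1$ put
$$T_t(x,z)\equiv\frac{1+\psi_t(x)}t\max\left\{1-\frac{|x-z|}t,\,0\right\},\qquad
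\psi_t(x)\equiv\min\left\{t^{\delta_2},\left(\frac{|x|}t\right)^\beta\right\}.$$
Since $0\le\psi_t\le t^{\delta_2}$ and $|\psi_t(x)-\psi_t(y)|\le(|x-y|/t)^\beta$,
this family is of class $\ck_1$ for all $\gamma$ and $\delta_1$. The constant
function $1$ belongs to $\E$ for every $\alpha\ge0$, and $T^+1(x)=1+|x|^\theta$
for $|x|\le1$. On $B=(-r,r)$ with $r<1$ we get
$\|T^+1-\einf_BT^+1\|_{p,B}\sim r^\theta$. Hence $T^+1\notin\tE$ when
$\alpha>\theta$.

\end{document}
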